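\documentclass[final,3p,times]{elsarticle}

\usepackage{amssymb, amsmath, amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}

\begin{document}

\begin{frontmatter}

\title{A Characterization of Mixed Estimates for Degenerate Simplex Operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the operators
\[
C_n^{\vec\epsilon}(f_1,\dots,f_n)(x)=\int_{\xi_1<\dots<\xi_n}\prod_{i=1}^n \hat f_i(\xi_i)\,e^{2\pi i\epsilon_i x\xi_i}\,d\vec\xi,\qquad \vec\epsilon\in\{\pm1\}^n,
\]
when each input is measured either by $\|f_i\|_{p_i}$ or by $\|\hat f_i\|_{p_i'}$. Assuming only that neighbors of equal sign lie in the Lacey--Thiele range $1/p_i+1/p_{i+1}<3/2$, we give necessary and sufficient conditions, endpoints included, for the boundedness of $C_n^{\vec\epsilon}$ and of its maximal truncation. The main step is a variational estimate for $C_n^{1,\dots,1}$, valid for every $n$ throughout that range, which we deduce from the variation norm Carleson theorem by a probabilistic sewing argument.
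\end{abstract}

\end{frontmatter}

\section{Introduction}

Write $e(t)=e^{2\pi it}$. This paper concerns the iterated Fourier integrals
\[
C_n^{\vec\epsilon}(\vec f)(x)=\int_{\xi_1<\dots<\xi_n}\prod_{i=1}^n \hat f_i(\xi_i)\,e(\epsilon_i x\xi_i)\,d\vec\xi,\qquad \vec\epsilon\in\{\pm1\}^n,
\]
and the maximal operators $\sup C_n^{\vec\epsilon}$, in which all the $\xi_i$ are confined to an interval and one takes the supremum of the modulus over all intervals. Christ and Kiselev \cite{CK} bounded such operators in terms of the norms $\|\hat f_i\|_s$ with $s<2$. For the norms $\|f_i\|_{p_i}$ the answer depends on the signs. Lacey and Thiele \cite{LT1,LT2} bounded the bilinear Hilbert transform $C_2^{1,1}$ for $1/p_1+1/p_2<3/2$. Muscalu, Tao, and Thiele bounded the Biest $C_3^{1,1,1}$ \cite{Biest}, the Bi-Carleson operator $\sup C_2^{1,1}$ \cite{BiC}, and $C_n^{1,\dots,1}$ on $L^2\times\dots\times L^2$ \cite{Simplex}. Do, Muscalu, and Thiele \cite{DMT} proved variational estimates for $C_2^{1,1}$. With Lyons' extension theorem \cite{Lyons} they deduced variational estimates for $C_n^{1,\dots,1}$ on $L^p\times\dots\times L^p$ when $p>3/2$.

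On the other hand, $C_3^{1,-1,1}$ and $\sup C_2^{1,-1}$ obey no $L^p$ bounds \cite{Counter}. Kesler \cite{K1} showed that bounds return if some inputs are placed in the Wiener spaces $W_p$, normed by $\|\hat f\|_{p'}$; see also \cite{BM,K2}. His main theorem bounds $C_n^{\vec\epsilon}$ under three hypotheses. The maximal operator of each constant-sign block of Lebesgue inputs is \emph{assumed} to be bounded. Each index taking part in a sign change must be a Wiener index or adjacent to one. Finally, $1/p_i+1/p_{i+1}<1$ at each sign change.

We replace these hypotheses by necessary and sufficient conditions, under the single restriction
\begin{equation}\label{LT}
\frac1{p_i}+\frac1{p_{i+1}}<\frac32\quad\text{whenever }\epsilon_i=\epsilon_{i+1}.
\end{equation}
First, Theorem \ref{VT} proves maximal and variational bounds for $C_n^{1,\dots,1}$, for every $n$, in the whole range \eqref{LT}. For equal exponents this range is $p>4/3$. It also contains tuples near $(1,2,1,2,\dots)$, which Lyons' theorem does not reach from the bilinear estimates.

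Our main result is Theorem \ref{MT}. If no sign change has $1/p_i+1/p_{i+1}=1$, it says that $C_n^{\vec\epsilon}$ is bounded exactly when
\begin{itemize}
\item $1/p_i+1/p_{i+1}<1$ at each sign change, and
\item no three consecutive Lebesgue inputs contain a sign change.
\end{itemize}
The endpoints are decided by a further inequality, and some of them hold. For example, when $2<p_3,p_4<\infty$,
\[
C_4^{-1,1,1,1}\text{ is bounded on }L^2\times L^2\times W_{p_3}\times W_{p_4}\quad\Longleftrightarrow\quad \frac1{p_3}+\frac1{p_4}\le\frac12 ,
\]
although $C_2^{-1,1}$ maps $L^2\times L^2$ only into weak $L^1$. The theorem also characterizes the boundedness of $\sup C_n^{\vec\epsilon}$.

We have not been able to remove \eqref{LT}. For $n=2$, doing so amounts to the open problem of strong bounds for the bilinear Hilbert transform into $L^q$ with $1/2<q\le 2/3$. Weak bounds at $q=2/3$ were obtained recently in \cite{DP,Hu}.

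The only input from time-frequency analysis is the variation norm Carleson theorem \cite{OSTTW}. The new tool is Lemma \ref{L1}, which lowers the regularity threshold in the theory of Young \cite{Young} and Lyons from $1$ to $1/2$. The same gain from orthogonality underlies L\^e's stochastic sewing lemma \cite{Le}. Here the orthogonality comes from a random walk with band-limited steps, a device reminiscent of Bourgain's use of Fej\'er kernels in \cite{Bourgain}. The Wiener inputs are handled with Christ--Kiselev martingale structures, as in \cite{K1}.

\section{Mixed Estimates}

\subsection{Preliminaries}

\begin{definition}
Each index $i\in[n]=\{1,\dots,n\}$ is either a \emph{Lebesgue index}, with $X^i=L^{p_i}$ and $1<p_i<\infty$, or a \emph{Wiener index}, with $X^i=W_{p_i}$, $2<p_i\le\infty$, and $\|f\|_{W_{p_i}}=\|\hat f\|_{p_i'}$. Put
\[
a_i=\frac1{p_i},\qquad \theta_i=\min\Big\{\frac12,\,1-a_i\Big\},\qquad \frac1q=\sum_{i=1}^n a_i .
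\]
An operator is \emph{bounded} if the $L^q$ norm of its output is $\lesssim\prod_i\|f_i\|_{X^i}$ whenever all $\hat f_i\in C_c^\infty(\R)$.
\end{definition}

\begin{definition}
A \emph{degeneracy} is a pair $\{i,i+1\}$ with $\epsilon_i+\epsilon_{i+1}=0$. It is \emph{critical} if $a_i+a_{i+1}=1$. A \emph{matching} $\cM$ is a possibly empty family of pairwise disjoint critical degeneracies, and $\bigcup\cM$ is the set of indices it covers.
\end{definition}

\begin{definition}
A \emph{word} is a set $w=\{i,\dots,j\}$ of consecutive indices. We write $w=uv$ for concatenation, and $a_w=\sum_{l\in w}a_l$, and likewise for other sequences. For an interval $J$ and $r>0$, let
\[
C_w(x;J)=\int_{\substack{\xi_i<\dots<\xi_j\\ \xi_i,\dots,\xi_j\in J}}\ \prod_{l\in w}\hat f_l(\xi_l)\,e(\epsilon_lx\xi_l)\,d\vec\xi,\qquad
V^rC_w(x)=\sup\Big(\sum_k|C_w(x;J_k)|^r\Big)^{1/r},
\]
the supremum being over finite families of disjoint intervals. We set $C_w^*(x)=\sup_J|C_w(x;J)|$ and $C_\emptyset=1$, and often omit $x$. Thus $\sup C_n^{\vec\epsilon}=C_{[n]}^*$.
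\end{definition}

Let $\nu$ be a finite measure on an interval, with a continuous and strictly increasing distribution function. Its \emph{martingale structure} consists of the partitions $\cJ_m$, $m\ge0$, into $2^m$ intervals of equal mass. Denote the left and right children of $I\in\cJ_m$ by $I^-$ and $I^+$. Sorting points according to the smallest such interval containing both the first and the last variable gives, for $|w|\ge2$ and $J\in\cJ_m$,
\begin{equation}\label{CKid}
C_w(J)=\sum_{m'\ge m}\ \sum_{I\in\cJ_{m'},\,I\subset J}\ \sum_{\substack{w=uv\\ u,v\ne\emptyset}}C_u(I^-)\,C_v(I^+).
\end{equation}
We shall use the following two results.

\begin{theorem}[\cite{OSTTW}]\label{VC}
If $n=1$, $1<p<\infty$, and $r>\max\{2,p'\}$, then $\|V^rC_{\{1\}}\|_p\lesssim\|f_1\|_p$.
\end{theorem}

\begin{theorem}[\cite{BCP}]\label{Riesz}
For $1<r<\infty$, the Fourier projections $P_\pm$ onto the two half-lines are bounded on $L^s(\R;\ell^r)$ when $1<s<\infty$, and map $L^1(\R;\ell^r)$ into $L^{1,\infty}(\R;\ell^r)$.
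\end{theorem}

\subsection{Statement and Proof of Mixed Estimates}

We begin with constant signs. For a box $Q=I_1\times\dots\times I_n$, put
\[
T_Q(x)=\int_{\vec\xi\in Q,\ \xi_1<\dots<\xi_n}\prod_{i=1}^n\hat f_i(\xi_i)\,e(x\xi_i)\,d\vec\xi ,
\]
and call $Q$ \emph{split} if $\sup I_1\le\inf I_n$.

\begin{theorem}\label{VT}
Let $\vec\epsilon=\pm(1,\dots,1)$ and $1<p_i<\infty$, and assume \eqref{LT}. If $0<1/r<\theta_1+\dots+\theta_n$, then
\[
\|V^rC_{[n]}\|_q\lesssim\prod_{i=1}^n\|f_i\|_{p_i}
\]
for all $f_i\in L^{p_i}$ with $\hat f_i\in L^1$. In particular, $\sup C_n^{1,\dots,1}$ is bounded.
\end{theorem}

\begin{proof}
By reflection we take all signs positive. By approximation and Fatou's lemma we take $\hat f_i\in C_c^\infty$, all supported in a compact interval $J_0$. We induct on $n$, the case $n=1$ being Theorem \ref{VC}.

Let $n\ge2$. By \eqref{LT}, $\theta:=\theta_{[n]}>1/2$. Choose $0<\rho_i<\theta_i$ close to $\theta_i$ and let $\rho=\rho_{[n]}$. For each nonempty word $w\ne[n]$, the function $V_w=V^{1/\rho_w}C_w$ satisfies $\|V_w\|_{1/a_w}\lesssim\prod_{i\in w}\|f_i\|_{p_i}$ by induction.

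Fix $x$. The $1/\rho_w$-th power of the variation of $C_w(x;\cdot)$ on $(-\infty,t]$ is a nondecreasing function of $t$, and its increment over $J$ dominates $|C_w(x;J)|^{1/\rho_w}$. It is continuous, because $C_w(x;J)$ is Lipschitz in the endpoints of $J$ and is $O(|J|^{|w|})$, where $|w|/\rho_w>1$. Normalize those of the resulting Stieltjes measures that are nonzero, and average them together with normalized Lebesgue measure on $J_0$. This gives a nonatomic probability measure $\nu_x$ on $J_0$ with
\[
|C_w(x;J)|\lesssim V_w(x)\,\nu_x(J)^{\rho_w}\qquad (w\neq[n]).
\]

Let $Q$ be split, and cut the line at the endpoints of its sides. Distributing the ordered variables among the pieces writes $T_Q$ as a sum of boundedly many products $\prod_{l=1}^kC_{w_l}(K_l)$. Here $[n]=w_1\cdots w_k$ and $K_l\subset I_i$ for all $i\in w_l$. Since $Q$ is split, $k\ge2$. Hence
\begin{equation}\label{box}
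|T_Q(x)|\le F(x)\prod_{i=1}^n\nu_x(I_i)^{\rho_i}\qquad\text{for every split box }Q\subset J_0^n,
\end{equation}
where $F$ is a constant times the sum of $\prod_lV_{w_l}$ over such factorizations. By H\"older's inequality, $\|F\|_q\lesssim\prod_i\|f_i\|_{p_i}$.

CASE 1: $\theta>1$. We may assume $\rho>\max\{1,1/r\}$. Apply \eqref{CKid} to the restriction of $\nu_x$ to $J\subset J_0$. Each term is $T_Q$ for a split box, so
\[
|C_{[n]}(x;J)|\lesssim F(x)\sum_{m\ge0}2^m\big(2^{-m}\nu_x(J)\big)^\rho\lesssim F(x)\,\nu_x(J)^\rho .
\]
Therefore $V^rC_{[n]}\lesssim F$. This is the argument of Young and Lyons.

CASE 2: $1/2<\theta\le1$. Since $V^r$ decreases with $r$, we may assume $1<r<2$. We apply Lemma \ref{L1} of the appendix. If $q<2$, it requires $\rho>1/r$, which we can arrange. If $q\ge2$, then every $a_i<1/2$, so $n=2$ and $\theta=1$. We can then take $\rho$ as close to $1$ as the lemma requires.
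\end{proof}

The condition on $r$ is optimal up to its endpoint. To see this, let $\phi\ge0$ be a smooth bump supported in $(-1/8,1/8)$, and let $\hat f_i=\sum_{m=1}^N\pm\phi(\cdot-m)$. Take all signs positive if $p_i\le2$, and choose them by Khintchine's inequality otherwise. Then $\|f_i\|_{p_i}\lesssim N^{\theta_i}$, while $V^rC_{[n]}\gtrsim N^{1/r}$ near the origin. For $n=2$, Theorem \ref{VT} is the theorem of \cite{DMT} with finite exponents.

We now allow arbitrary signs. Put $b_i=1-a_i$ if $i$ is a Wiener index with $p_i<\infty$, and $b_i=a_i$ otherwise.

\begin{theorem}[Main Theorem]\label{MT}
Let $n\ge2$ and $\vec\epsilon\in\{\pm1\}^n$, and assume \eqref{LT}. Then $C_n^{\vec\epsilon}:\prod_iX^i\to L^q$ is bounded if and only if the following conditions hold:

1) No three consecutive Lebesgue indices contain a degeneracy.

2) Every degeneracy $\{i,i+1\}$ satisfies $a_i+a_{i+1}\le1$.

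3) Every matching $\cM$ satisfies $\sum_{j\notin\bigcup\cM}(b_j-a_j)\ge\#\cM$.

\noindent The operator $\sup C_n^{\vec\epsilon}$ is bounded if and only if, in addition,

4) Neither $\{1,2\}$ nor $\{n-1,n\}$ is a degeneracy consisting of two Lebesgue indices.

\noindent The conditions are necessary even without \eqref{LT}.
\end{theorem}

\begin{proof}[Proof of sufficiency]
If every $p_i=\infty$ there is nothing to prove, so let $q<\infty$. Normalize $\|f_i\|_{X^i}=1$ and fix a small $\eta>0$. Put $\rho_i=\theta_i-2\eta$. Put $\delta_i=1/2-a_i-\eta$ for Wiener indices and $\delta_i=0$ for Lebesgue indices. We shall estimate the decreasing rearrangement of the output at each $t>0$, using a martingale structure that depends on $t$.

STEP 1: Splitting the inputs. If $p_i<\infty$, let $X^i_\pm$ be the space of the same type as $X^i$ with $a_i$ replaced by $a_i\pm\eta$, and set
\[
\kappa_i(t)=\inf\big\{t^{-\eta}\|f^+\|_{X^i_+}+t^{\eta}\|f^-\|_{X^i_-}:\ f_i=f^++f^-\big\}.
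\]
If $p_i=\infty$, set $\kappa_i=1$. We use the real interpolation identity $(L^{s_0},L^{s_1})_{1/2,s}=L^s$, where $2/s=1/s_0+1/s_1$ \cite{BL}. Applied to $f_i$ or to $\hat f_i$, it gives
\begin{equation}\label{kappa}
\|\kappa_i\|_{L^{1/b_i}(dt/t)}+\|\kappa_i\|_\infty\lesssim1 .
\end{equation}
For a word $w$, let
\[
\Gamma_w(t)=\sum_{\cM}\ \prod_{j\in w\setminus\bigcup\cM}\kappa_j(t),
\]
where $\cM$ runs over the matchings contained in $w$. Then $\Gamma_u\Gamma_v\le\Gamma_{uv}$.

Fix $t$. For $p_i<\infty$, fix a decomposition $f_i=f_i^++f_i^-$ that attains $\kappa_i(t)$ up to a constant. We may take $\hat f_i^\pm$ bounded and compactly supported. For a Wiener index, choose pieces with $|\hat f_i^\pm|\le|\hat f_i|$. For a Lebesgue index, choose $|f_i^\pm|\le|f_i|$ and convolve with a kernel of $L^1$ norm $O(1)$ whose Fourier transform is in $C_c^\infty$ and equals $1$ on the support of $\hat f_i$.

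Let $g$ run over the nonzero functions among $f_i$ and $f_i^\pm$, for all Wiener indices $i$, and let $p$ be the exponent attached to $g$. Let $\cJ_m$ be the martingale structure of the sum of a Gaussian probability measure and the measures $|\hat g|^{p'}d\xi/\|\hat g\|_{p'}^{p'}$. Then
\begin{equation}\label{mass}
\|\hat g\,1_J\|_{p'}\lesssim2^{-m/p'}\|\hat g\|_{p'}\qquad(J\in\cJ_m).
\end{equation}
Finally, fix a set $E$ with $|E|=t$, and define
\[
\|h\|_{(w)}=\Big(\frac1t\int_E|h|^{1/(2|w|)}\Big)^{2|w|},\qquad U_{w,m}=\Big(\sum_{J\in\cJ_m}|C_w(J)|^{1/\rho_w}\Big)^{\rho_w}.
\]
We have $\|hh'\|_{(uv)}\le\|h\|_{(u)}\|h'\|_{(v)}$, and $\|h\|_{(w)}\lesssim t^{-1/s}\|h\|_{s,\infty}$ for $s\ge1/|w|$.

STEP 2: We claim that, for every nonempty word $w$ and every $m\ge0$,
\begin{equation}\label{claim}
\|U_{w,m}\|_{(w)}\lesssim2^{-m\delta_w}\,t^{-a_w}\,\Gamma_w(t).
\end{equation}
We induct on $|w|$, distinguishing four cases.

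CASE 1: $w=\{i\}$ and $p_i=\infty$. By \eqref{mass}, $U_{w,m}\lesssim2^{m(\rho_i-1)}\le2^{-m\delta_i}$.

CASE 2: $w$ has constant sign and finite exponents. Expand every input as $f_i^++f_i^-$. In each resulting term, replace each Wiener input $g$ by $g^\sigma=\sum_{J\in\cJ_m}\sigma_J\,g*\check 1_J$, where $\sigma_J=\pm1$. This does not change $|C_w(J)|$ for $J\in\cJ_m$. By Khintchine's inequality, Minkowski's inequality, Hausdorff--Young, and \eqref{mass}, the signs can be chosen so that
\[
\|g^\sigma\|_p\lesssim\Big(\sum_{J\in\cJ_m}\|\hat g\,1_J\|_{p'}^2\Big)^{1/2}\lesssim2^{-m(1/2-1/p)}\|\hat g\|_{p'} .
\]
Now apply Theorem \ref{VT} with the exponents $a_i\pm\eta$ and $r=1/\rho_w$. Each term contributes $\lesssim2^{-m\delta_w}t^{-a_w}\prod_{i\in w}\kappa_i(t)$.

CASE 3: $w=\{i,i+1\}$ is a degeneracy with finite exponents. The output frequency is $\epsilon_i(\xi_i-\xi_{i+1})$, so for a fixed choice of sign
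\[
C_w(J)=P_\pm\big(C_{\{i\}}(J)\,C_{\{i+1\}}(J)\big).
\]
Also $1<1/\rho_w<\infty$. If $a_w<1$, expand the inputs and use Theorem \ref{Riesz}, H\"older's inequality, and the one-letter $L^p$ bounds from CASE 2. If $a_w=1$, do not expand. The same argument then gives $\|U_{w,m}\|_{1,\infty}\lesssim2^{-m\delta_w}$. This suffices, since $\{w\}$ is a matching and so $\Gamma_w\ge1$. By 2), there is no other possibility.

CASE 4: All remaining words. We first check that
\begin{equation}\label{room}
\delta_w>0\quad\text{and}\quad\rho_w+\delta_w>1 .
\end{equation}
As $\eta\to0$, the \emph{weight} $\rho_i+\delta_i$ tends to $1-a_i>1/2$ for a Wiener index and to $\theta_i>0$ for a Lebesgue index. If $w$ contains an infinite exponent, that index has limiting weight $1$, and $|w|\ge2$. Otherwise $|w|\ge3$ and $w$ contains a degeneracy, so by 1) it contains a Wiener index. If the degeneracy contains a Wiener index, its limiting weight is at least $1$ by 2), and a third index adds to it. If it does not, its limiting weight exceeds $1/2$ by 2), and the Wiener index adds more than $1/2$. This proves \eqref{room}.

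Insert \eqref{CKid} into $U_{w,m}$. Each $J\in\cJ_m$ contains $2^{m'-m}$ members of $\cJ_{m'}$. By H\"older's inequality, the terms of generation $m'$ have $\ell^{1/\rho_w}(\cJ_m)$ norm
\[
\lesssim2^{(m'-m)\max\{1-\rho_w,0\}}\sum_{w=uv}U_{u,m'+1}\,U_{v,m'+1}.
\]
Apply \eqref{claim} to $u$ and $v$. By \eqref{room} the resulting bounds decay geometrically in $m'$. They can be summed, since the power $1/(2|w|)$ of the mixed quasinorm is subadditive. This completes the proof of \eqref{claim}.

STEP 3: The operator $C_n^{\vec\epsilon}$. Take $w=[n]$ and $m=0$ in \eqref{claim}. Since $E$ is arbitrary, the decreasing rearrangement of $C_n^{\vec\epsilon}(\vec f)$ at $t$ is $\lesssim t^{-1/q}\Gamma_{[n]}(t)$. Hence
\[
\|C_n^{\vec\epsilon}(\vec f)\|_q\lesssim\sum_{\cM}\Big\|\prod_{j\notin\bigcup\cM}\kappa_j\Big\|_{L^q(dt/t)} .
\]
By \eqref{kappa}, the product is bounded in $L^\infty$ and in $L^s(dt/t)$, where $1/s=\sum_{j\notin\bigcup\cM}b_j$. Since $1/q=\#\cM+\sum_{j\notin\bigcup\cM}a_j$, condition 3) says precisely that $s\le q$. This proves the estimate.

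STEP 4: The maximal operator. Assume 4) as well. By 1) and 4), every initial or final word consisting of Lebesgue indices has constant sign. For such a word $u$, expanding the inputs and applying Theorem \ref{VT} gives $\|C_u^*\|_{(u)}\lesssim t^{-a_u}\Gamma_u(t)$. In particular we may assume that there is a Wiener index.

Given $J$, let $J_M$ be the union of the members of $\cJ_M$ contained in $J$. If nonempty, it is an interval. It is the disjoint union of maximal martingale intervals in $J$ of generation at most $M$, with at most two from each generation. Split the integral $C_{[n]}(J)$ according to the least $M$ for which all Wiener variables lie in $J_M$. The variables to the left and right of $J_M$ then form Lebesgue words $u$ and $v$, possibly empty. Distributing the other variables among the pieces of $J_M$ gives
\[
C_{[n]}^*\lesssim\sum_{M\ge0}\ \sum_{[n]=uw_1\cdots w_kv}\ \sum_{m_1,\dots,m_k\le M}C_u^*\,C_v^*\prod_{l=1}^kU_{w_l,m_l},
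\]
where we keep only terms in which some $w_l$ contains a Wiener index and has $m_l=M$. For each $M$ there are $O((M+1)^n)$ terms. By \eqref{claim}, each has $\|\cdot\|_{([n])}$ norm $\lesssim2^{-cM}t^{-1/q}\Gamma_{[n]}(t)$ for some $c>0$. We sum in $M$ and conclude as in STEP 3.
\end{proof}

\begin{proof}[Proof of necessity]
Fix a nonzero even $\phi\in C_c^\infty(-1/8,1/8)$ with $\phi\ge0$ and $\check\phi\ge0$. Then $\check\phi\gtrsim1$ on $[-1,1]$. Integration by parts gives
\begin{equation}\label{h}
h(y):=\int_{\xi<\xi'}\phi(\xi)\phi(\xi')\,e(y(\xi-\xi'))\,d\xi\,d\xi'=\frac cy+O(y^{-2}),\qquad c\ne0 .
\end{equation}
We shall use the following factorization. Divide $[n]$ into words, and translate the spectra of the inputs in each word by a common amount, so that different words have disjoint spectra in increasing order. No norm changes, and $|C_n^{\vec\epsilon}|$ becomes the product of the moduli of the operators of the individual words.

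Suppose 1) fails. On the offending three indices use the functions of Lemma \ref{L2}. In every other slot use a modulation of $\check\phi(x/N)$, whose $X^j$ norm is $\simeq N^{a_j}$. The product of the input norms is $\lesssim N^{1/q}$, while the output has norm $\gtrsim N^{1/q}\log N$. If 4) fails, the maximal assertion of Lemma \ref{L2} gives the same contradiction for $\sup C_n^{\vec\epsilon}$.

For 2) and 3), let $\cM$ be a nonempty family of disjoint degeneracies. In both slots of each of them use $\check\phi$. In each remaining slot use
\[
g_j(x)=\sum_{k=0}^K2^{-ka_j}\check\phi(2^{-k}x)\quad\text{if }a_j>0,\qquad g_j(x)=\check\phi(2^{-K}x)\quad\text{if }a_j=0 .
\]
Then $g_j(\pm x)\gtrsim x^{-a_j}$ for $1\le x\le2^K$. For $a_j>0$ we have
\[
|g_j(x)|\lesssim(1+|x|)^{-a_j}(1+2^{-K}|x|)^{-1},\qquad|\hat g_j(\xi)|\lesssim(2^{-K}+|\xi|)^{a_j-1}1_{|\xi|\le1}.
\]
Thus $\|g_j\|_{X^j}\lesssim K^{b_j}$ in all cases. After separating the spectra, \eqref{h} shows that the modulus of the output is $\gtrsim x^{-\beta}$ for $C\le x\le2^K$, where $\beta=\#\cM+\sum_{j\notin\bigcup\cM}a_j$.

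If $\cM$ is a single degeneracy violating 2), then $\beta<1/q$. The $L^q$ norm of the output grows exponentially in $K$, so the operator is unbounded. If $\cM$ is a matching, then $\beta=1/q$ and the norm is $\gtrsim K^{1/q}$. Boundedness then forces $1/q\le\sum_{j\notin\bigcup\cM}b_j$, which is 3).
\end{proof}

\appendix

\section{A Sewing Lemma and a Logarithmic Example}

For $1<r<2$, put $\gamma(q,r)=1/r$ if $0<q<2$, and $\gamma(q,r)=1-2(1-1/r)/(q^2+q)$ if $2\le q<\infty$. In both cases $\gamma(q,r)<1$.

\begin{lemma}\label{L1}
Let $n\ge2$, $\vec\epsilon=(1,\dots,1)$, $1<r<2$, and $0<q<\infty$. Let $\rho_1,\dots,\rho_n>0$ have sum $\rho>\gamma:=\gamma(q,r)$. Let $\hat f_i\in C_c^\infty$ be supported in a compact interval $J_0$. Suppose that $F\in L^q$, and that for every $x$ there is a nonatomic probability measure $\nu_x$ on $J_0$ for which \eqref{box} holds. Then
\[
\|V^rC_{[n]}\|_q\lesssim\|F\|_q,
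\]
with a constant depending only on $n$, $q$, $r$, and the $\rho_i$.
\end{lemma}

\begin{proof}
All frequencies below lie in $J_0$. We have $C_{[n]}(x;J)=\iint_{a<b,\ a,b\in J}K(x;a,b)\,da\,db$, where
\[
K(x;a,b)=\hat f_1(a)\hat f_n(b)\,e(x(a+b))\,C_{\{2,\dots,n-1\}}(x;[a,b]).
\]
Let $\Delta_x(J)$ be the supremum of $|T_Q(x)|$ over split boxes $Q\subset J^n$. It is continuous in the endpoints of $J$, and it is $O(|J|^n)$ uniformly in $x$, with a constant depending on $\vec f$. Put $\rho_*=\min_i\rho_i$. For $J'\subset J$,
\begin{align}
\Delta_x(J)&\le F(x)\,\nu_x(J)^\rho,\label{D1}\\
\Delta_x(J)&\le\Delta_x(J')+2nF(x)\,\nu_x(J\setminus J')^{\rho_*},\label{D2}\\
\Delta_y(J)&\le(1+2\pi|J|\,|x-y|)^n\,\Delta_x(J).\label{D3}
\end{align}
The first bound is \eqref{box}. The second follows by trimming the sides of $Q$ to $J'$ one at a time. For the third, write $\xi\mapsto e((y-x)\xi)$ on $J$ as a superposition of indicators of intervals, of total mass at most $1+2\pi|J||x-y|$, and note that a sub-box of a split box is split.

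STEP 1: A random walk converging to $x$. Let $\varphi$ be a Schwartz probability density with $\hat\varphi$ supported in $[-1,1]$. Let $(Y_j)_{j\in\Z}$ be independent variables with density $\varphi$ on a probability space $(\Omega,P)$. Equip $\R\times\Omega$ with the infinite measure $\mu=dx\times P$, and write $\E$ for integration against $\mu$. Define
\[
z_k=x+\sum_{j\ge k}2^{-j}Y_j,\qquad\cF_k=\sigma(z_j:j\le k),\qquad H_k=(1+40\pi2^k|x-z_k|)^n .
\]
The variable $H_k$ depends only on $(Y_j)_{j\ge k}$. Its law does not depend on $k$, and it has all moments.

The $\sigma$-algebra $\cF_k$ is generated by $z_k$ and $(Y_j)_{j<k}$. Changing variables from $x$ to $z_k$ therefore gives
\begin{equation}\label{indep}
\E(\Theta G)=\E\Theta\cdot\int G\,dP
\end{equation}
for $\cF_k$-measurable $\Theta$ and bounded functions $G$ of $(Y_j)_{j\ge k}$, provided $\Theta$ is integrable or both functions are nonnegative. Take $G=e(\zeta(x-z_k))$ and absorb $e(\zeta z_k)$ into $\Theta$. We obtain $\E(\Theta\,e(\zeta x))=0$ for integrable $\Theta$ and $|\zeta|\ge2^k$.

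If $a<b<a'<b'$, the frequencies of $K(x;a,b)\overline{K(x;a',b')}$ have modulus
\[
\sum_i\xi_i'-\sum_i\xi_i=(b'-a)+\sum_{i<n}(\xi_i'-\xi_{i+1})\ge b'-a .
\]
Consequently, for integrable $\cF_k$-measurable $\Theta$,
\begin{equation}\label{orth}
\E\big(\Theta\,K(x;a,b)\overline{K(x;a',b')}\big)=0\qquad\text{if }a<b<a'<b'\text{ and }2^k\le b'-a .
\end{equation}

STEP 2: Markers. Fix $\lambda\in2^{\Z}$. Say that $J$ has \emph{scale} $k$ if $10\cdot2^k<|J|\le20\cdot2^k$. At time $k$, with $k$ increasing, inspect the closed intervals $J\subset J_0$ of scale $k$ with rational endpoints, in a fixed order. \emph{Select} $J$ if $\Delta_{z_k}(J)>\lambda$ and $J$ contains no existing marker. In that event create a \emph{marker}, the closed interval of length $2^k$ concentric with $J$.

Nothing is selected at very negative times, so the procedure is well defined. An older marker meeting the new one would lie inside $J$, so the markers are pairwise disjoint. Let $\cA_\lambda$ be the family of markers, numbered in order of creation. Its cardinality $\cN_\lambda$ is a bounded function. The markers of length at most $2^k$, together with their numbers, are $\cF_k$-measurable.

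The selected intervals have bounded overlap. Indeed, consider those containing a point $u$ whose markers lie to the right of $u$, and let $J$ be the first. A later one $J'$ contains $[u,u+|J'|/2]$ but not the marker of $J$, so $|J'|<2|J|$. Their markers are thus disjoint subintervals of $[u,u+2|J|]$ of length at least $|J|/20$, and there are at most $40$ of them. The left side is symmetric, and at most one marker contains $u$.

Choose $C_0$ with $P(H_0\le C_0)\ge1/2$. Call a selection at time $k$ \emph{good} if $H_k\le C_0$. A good selection has $\Delta_x(J)>\lambda/C_0$ by \eqref{D3}. By \eqref{D1} and bounded overlap, the number of good selections satisfies
\[
\cN^g_\lambda\lesssim(F/\lambda)^{1/\rho}\,1_{F>\lambda/C_0}.
\]
The event that the $m$-th selection occurs at time $k$ lies in $\cF_k$. By \eqref{indep},
\[
\mu(\cN_\lambda\ge m)\le2\mu(\text{the $m$-th selection exists and is good}).
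\]
In particular $\mu(\cN_\lambda\ge1)<\infty$. For $\alpha>0$ it follows that $\E\cN_\lambda^\alpha\lesssim\E\sum_{m\text{ good}}m^{\alpha-1}$. The last sum is $\lesssim(\cN_\lambda^g)^\alpha$ if $\alpha\le1$. If $\alpha>1$, it is at most $\cN_\lambda^{\alpha-1}\cN^g_\lambda$, and we use H\"older's inequality. In either case
\begin{equation}\label{count}
\E\cN_\lambda^\alpha\lesssim\int_{F>\lambda/C_0}(F/\lambda)^{\alpha/\rho}\,dx .
\end{equation}

Call a compact interval \emph{$\lambda$-free} if it contains no marker of $\cA_\lambda$, and set
\[
\Lambda_\lambda=1+\lambda^{-1}\sup\{\Delta_x(J):J\text{ is $\lambda$-free}\}.
\]
If $J$ is $\lambda$-free and has scale $k$, then $\Delta_{z_k}(J)\le\lambda$ by the selection rule and continuity. Hence, by \eqref{D3},
\begin{equation}\label{light}
\Delta_x(J)\le\lambda H_k .
\end{equation}
Fix $x$ and cut $J_0$ into $M\simeq(1+F(x)/\lambda)^{1/\rho_*}$ intervals of equal $\nu_x$-mass. With a large enough implied constant, \eqref{D2} shows that shrinking $J$ to the union of the pieces it contains lowers $\Delta_x(J)$ by at most $\lambda$. So $\Lambda_\lambda\le2+\max H_k$, where $k$ runs over at most $M^2$ values depending only on $x$. Since $H_k$ has all moments,
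\[
\int\Lambda_\lambda^p\,dP\lesssim_{p,\varepsilon}(1+F(x)/\lambda)^\varepsilon\qquad\text{for all }p,\varepsilon>0 .
\]
Also $\Lambda_\lambda\le2$ where $F\le\lambda$. On the set $\{F>\lambda\}$ we use Young's inequality $\cN^\alpha\Lambda^p\le\cN^{\alpha'}+\Lambda^{p'}$, with $\alpha'$ slightly larger than $\alpha$ and $p'$ large. Together with \eqref{count}, this shows that for $0<\alpha<\rho q$ and any $p$ there is $q_0<q$ such that
\begin{equation}\label{moments}
\E\big(\cN_{\lambda'}^\alpha\Lambda_\lambda^p\big)\lesssim e_\lambda:=\int_{F>c\lambda}(F/\lambda)^{q_0}\,dx,\qquad\lambda'\in\{\lambda/2,2\lambda\}.
\end{equation}
Note that $\sum_{\lambda\in2^\Z}\lambda^qe_\lambda\lesssim\|F\|_q^q$.

STEP 3: Decomposition. Let $\chi_\lambda(a,b)$ be the indicator that $[a,b]$ is $\lambda$-free. It equals $1$ for all large $\lambda$. If $[a,b]$ is $\lambda$-free for arbitrarily small $\lambda$, then $\Delta_x([a,b])=0$ by \eqref{light}. In that case $K(x;a,b)=0$, as one sees by testing the boxes $[a,a+\varepsilon]\times[a,b]^{n-2}\times[b-\varepsilon,b]$. Thus $K=\sum_\lambda K(\chi_{2\lambda}-\chi_\lambda)$, with bounded partial sums. Moreover
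\[
\chi_{2\lambda}-\chi_\lambda=\chi_{2\lambda}(1-\chi_\lambda)-\chi_\lambda(1-\chi_{2\lambda}).
\]
Therefore $V^rC_{[n]}\le\sum_\lambda g_\lambda$, where
\[
g_\lambda=\sum_{\lambda'\in\{\lambda/2,2\lambda\}}V^rD_{\lambda,\lambda'},\qquad D_{\lambda,\lambda'}(J)=\iint_{a<b,\ a,b\in J}K\,\chi_\lambda(1-\chi_{\lambda'}).
\]

Fix $\lambda$, $\lambda'$, and $N\in\{1,2,4,\dots\}$. Let $\cA'$ consist of the markers of $\cA_{\lambda'}$ with numbers less than $N$, and let $\cB$ consist of those with numbers in $[N,2N)$. Call $(a,b)$ \emph{admissible} if $[a,b]$ contains no marker of $\cA_\lambda$ or $\cA'$. Write $\langle S\rangle$ for the integral of $K$ over the admissible pairs in $S$. Then $D_{\lambda,\lambda'}=\sum_ND^N$, where
\[
D^N(J)=\big\langle\{(a,b):[a,b]\subset J,\ [a,b]\text{ contains a marker of }\cB\}\big\rangle .
\]

STEP 4: The $L^2$ estimate. Put $\tau=\lambda\Lambda_\lambda1_{\cN_{\lambda'}\ge N}$. We claim that
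\begin{equation}\label{L2est}
V^rD^N\lesssim N\tau,\qquad\E(V^rD^N)^2\lesssim N^{2/r}\,\E\tau^2 .
\end{equation}
Where $\cN_{\lambda'}<N$, the family $\cB$ is empty and all the quantities below vanish.

Fix a point $u$ and a family of disjoint markers. The pairs $a\le u\le b$ for which $[a,b]$ contains none of these markers form at most two disjoint rectangles. Hence the admissible pairs with $a\le u\le b$ form at most four. The integral of $K$ over such a rectangle is a limit of integrals $T_Q$, with $Q$ a split box over a $\lambda$-free interval. For intervals $A$ and $B$ we obtain
\begin{equation}\label{rect}
|\langle A\times B\rangle|\le4\lambda\Lambda_\lambda\qquad\text{if }\sup A\le\inf B .
\end{equation}

List the markers of $\cB$ from left to right as $[l_m,r_m]$, $1\le m\le\#\cB$, and call $m$ the \emph{rank}. Put $l_0=-\infty$ and $r_{\#\cB+1}=\infty$. Let $\cB(J)$ be the set of ranks of the markers contained in $J$. Define
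\[
c_m=\big\langle(l_{m-1},l_m]\times[r_m,\infty)\big\rangle\quad(1\le m\le\#\cB),\qquad c_m=0\quad\text{for other }m\in\Z .
\]
Then $|c_m|\le4\tau$. If $J=[s,t]$ and $\cB(J)=\{i,\dots,j\}$ is nonempty, then
\[
D^N(J)=\sum_{m=i}^jc_m-\big\langle(l_{i-1},s)\times[r_i,\infty)\big\rangle-\big\langle[s,l_j]\times(t,\infty)\big\rangle .
\]
By \eqref{rect}, and a limit when $J$ is not closed, every interval satisfies
\begin{equation}\label{partial}
D^N(J)=\sum_{m\in\cB(J)}c_m+O(\tau)\,1_{\cB(J)\ne\emptyset}.
\end{equation}
This proves the first half of \eqref{L2est}.

For dyadic $L\le N$ and $i\in\Z$, let
\[
S_L(i)=c_{i+1}+\dots+c_{i+L},\qquad G_L(i)=\big\langle\{(a,b):\emptyset\ne\cB([a,b])\subset[i+2,i+L-1]\}\big\rangle .
\]
Let $m_0$ and $m_1$ be the least and greatest ranks in $[i+2,i+L-1]$, if there are any. Then $G_L(i)=D^N((l_{m_0-1},r_{m_1+1}))$. By \eqref{partial}, $G_L(i)=S_L(i)+O(\tau)$. Both $G_L(i)$ and $S_L(i)$ vanish for all but $2N$ values of $i$.

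We next show that
\begin{equation}\label{cross}
\E\sum_{i\in\Z}G_L(i)\,\overline{G_L(i+L)}=0 .
\end{equation}
The left side equals
\[
\int\E\big(\Theta(a,b,a',b')\,K(x;a,b)\overline{K(x;a',b')}\big)\,da\,db\,da'\,db',
\]
where $\Theta$ counts the $i$ for which $(a,b)$ contributes to $G_L(i)$ and $(a',b')$ contributes to $G_L(i+L)$. Fubini's theorem applies, since $\Theta\le L\,1_{\cN_{\lambda'}\ge1}$ is integrable. If $\Theta\ne0$, then for some $i$ we have $b<r_{i+L}<l_{i+L+1}<a'$.

Because $i$ runs over all of $\Z$, the count $\Theta$ is unchanged when a constant is added to all ranks. It therefore depends only on those markers of $\cA_\lambda$, $\cA'$, and $\cB$ that are contained in $[a,b']$. These have length at most $b'-a$. So $\Theta$ is $\cF_k$-measurable, where $2^k\le b'-a<2^{k+1}$, and \eqref{cross} follows from \eqref{orth}.

Put $\sigma_L^2=\E\sum_i|S_L(i)|^2$ and $\mathcal E^2=N\,\E\tau^2$. Since $S_{2L}(i)=S_L(i)+S_L(i+L)$, replacing $S_L$ by $G_L$ and using \eqref{cross} gives
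\[
\sigma_1\lesssim\mathcal E,\qquad\sigma_{2L}\le\sqrt2\,\sigma_L+C\mathcal E .
\]
Hence $\sigma_L\lesssim L^{1/2}\mathcal E$.

We finish with the Rademacher--Menshov argument. Fix $h\in\{0,\dots,N-1\}$. Every interval of ranks is a disjoint union of windows $(i,i+L]$ with $L\le N$ dyadic and $i\equiv h\pmod L$, at most two of each length. At most $N/L$ such windows of length $L$ lie in $[1,N]$. By \eqref{partial} and H\"older's inequality,
\[
V^rD^N\lesssim N^{1/r}\tau+\sum_L(N/L)^{1/r-1/2}\Big(\sum_{i\equiv h\ (\mathrm{mod}\ L)}|S_L(i)|^2\Big)^{1/2}.
\]
Take $L^2(\mu)$ norms and average over $h$. Since $r<2$, the result is
\[
\lesssim N^{1/r-1/2}\mathcal E+\sum_L(N/L)^{1/r-1/2}L^{-1/2}\sigma_L\lesssim N^{1/r-1/2}\mathcal E .
\]
This proves \eqref{L2est}.

STEP 5: Summation. Let $p=q+2$, $Z_N=V^rD^N$, and $M_N=\E(\Lambda_\lambda^p1_{\cN_{\lambda'}\ge N})$. Since $\Lambda_\lambda\ge1$, \eqref{L2est} gives
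\[
\mu(Z_N\ne0)\le M_N,\qquad\E Z_N^2\lesssim(\lambda N^{1/r})^2M_N,\qquad\E Z_N^p\lesssim(\lambda N)^pM_N .
\]
Let $s=q\pm\eta$ with $\eta>0$ small. If $s\le2$, apply H\"older's inequality to the first two bounds. If $s>2$, apply it to the last two. By the definition of $\gamma$, in both cases
\[
\E Z_N^s\lesssim(\lambda N^\gamma)^sM_N .
\]
We have $(\sum_NZ_N)^s\lesssim\sum_NN^\eta Z_N^s$. Since $\gamma<\rho$, we can take $\eta$ so small that $\alpha:=(q+\eta)\gamma+\eta<\rho q$. Then \eqref{moments} gives
\[
\E g_\lambda^s\lesssim\lambda^s\sum_{\lambda'}\E\big(\cN_{\lambda'}^{\alpha}\Lambda_\lambda^p\big)\lesssim\lambda^se_\lambda,\qquad s=q\pm\eta .
\]
Finally, let $\delta=\eta/(q+\eta)$. If $0<t<\sum_\lambda g_\lambda$, some $\lambda$ satisfies $g_\lambda\gtrsim t\min\{t/\lambda,\lambda/t\}^\delta$. For this $\lambda$ we have $t^q\lesssim\lambda^{-\eta}g_\lambda^{q+\eta}$ if $\lambda\le t$, and $t^q\lesssim\lambda^{\eta}g_\lambda^{q-\eta}$ otherwise. As $V^rC_{[n]}$ depends only on $x$, we conclude that
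\[
\|V^rC_{[n]}\|_q^q\le\E\Big(\sum_\lambda g_\lambda\Big)^q\lesssim\sum_\lambda\sum_{s=q\pm\eta}\lambda^{q-s}\,\E g_\lambda^s\lesssim\sum_\lambda\lambda^qe_\lambda\lesssim\|F\|_q^q .\qedhere
\]
\end{proof}

The second lemma is a discrete form of the chirp example of \cite{Counter}. Similar trains of wave packets appear in \cite{K2}. We include the proof because all sign patterns are needed.

\begin{lemma}\label{L2}
Let $u=\{i,i+1\}$ be a degeneracy, let $j\in\{i-1,i+2\}$, and let $N$ be large. There are $f_i,f_{i+1},f_j$ with Fourier transforms in $C_c^\infty$ and $L^p$ norms $\lesssim N^{1/p}$ for $1\le p\le\infty$, such that each of
\[
|C_{u\cup\{j\}}(x;\R)|,\qquad\sup_s|C_u(x;(-\infty,s))|,\qquad\sup_s|C_u(x;(s,\infty))|
\]
is $\gtrsim\log N$ on a subset of $[0,N]$ of measure $\gtrsim N$.
\end{lemma}

\begin{proof}
Let $\phi$ and $h$ be as in \eqref{h}. For $l\in u$, define
\[
\hat f_l(\xi)=\sum_{m=1}^N\phi(\xi-m)\,e(-\epsilon_lm\xi),\qquad\hat f_j(\xi)=\sum_{N/3\le m\le2N/3}\phi(\xi-m-\tfrac12)\,e(-\epsilon_jm\xi).
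\]
In $f_l(\epsilon_lx)$, and likewise in $f_j(\epsilon_jx)$, the $m$-th summand has modulus $\check\phi(x-m)$. This gives the norm bounds.

In $C_u$, the terms using the $m$-th bump of both functions equal $h(\epsilon_i(x-m))$. The terms using different bumps contribute $O(1)$ in total. Summing \eqref{h}, we find for integers $m\in[N/3,2N/3]$ and all $x$ that
\begin{align*}
C_u(x;(-\infty,m+\tfrac12))&=\epsilon_ic\log N+O(\log(2+|x-m|)),\\
C_u(x;(m+\tfrac12,\infty))&=-\epsilon_ic\log N+O(\log(2+|x-m|)).
\end{align*}
Taking $m$ nearest to $x$ proves the two maximal assertions.

The bumps of $\hat f_j$ lie in the gaps between those of $\hat f_i$ and $\hat f_{i+1}$. Multiplying the appropriate formula by the $m$-th summand of $f_j(\epsilon_jx)$ and summing therefore gives
\[
C_{u\cup\{j\}}(x;\R)=\pm c\log N\cdot f_j(\epsilon_jx)+O(1).
\]
The function $f_j(\epsilon_jx)$ is bounded and decays rapidly away from $[N/3,2N/3]$. By Plancherel's theorem its squared $L^2$ norm is $\simeq N$. It thus has modulus $\gtrsim1$ on a subset of $[0,N]$ of measure $\gtrsim N$.
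\end{proof}

\end{document}
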